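# Covert Communication Over Arbitrary Memoryless Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize covert throughput under a total-variation constraint for memoryless channels with arbitrary alphabets, where the receiver and the eavesdropper may have different channels. With no assumption on the channels, and at every blocklength, a single-letter quantity decides whether $r$ nats can be sent, up to thresholds that depend on neither the channels nor the blocklength. The converse allows feedback. Under a tail condition that requires no smoothness, we obtain a necessary and sufficient condition for the square-root law. We then find the exact scaling constant in the limit of strict covertness, and at every covertness level under a homogeneity condition. For additive noise common to both observers, every positive growth exponent occurs.

## I. Introduction

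In covert communication, a transmitter delivers a message while an eavesdropper remains unsure whether anything was sent. The basic question is how the number of nats that can be delivered grows with the number $n$ of channel uses.

The growth is of order $\sqrt n$ for Gaussian channels [1] and binary symmetric channels [2]. Under a relative-entropy constraint, the constant in this *square-root law* is known for discrete memoryless channels (DMCs) and Gaussian channels [3], [4]. Under a total-variation constraint, it is known for binary-input DMCs [5] and Gaussian multiple-antenna channels [6]. The second-order term for binary-input DMCs was recently settled in [7].

Bouette, Luzzi, and Wang [8] studied general additive noise $N$, of density $p$, seen by both observers. They bounded the relative-entropy constant by $\sqrt{2\operatorname{Var}[\ln p(N)]}$, and attained the bound when tilted versions of $p$ are output densities. They left open other noise densities, and the case where the two observers face different noises.

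A general answer meets a further obstacle. Relative entropy can misjudge detectability: for noise of bounded support, it is infinite for every nontrivial code. Total variation measures detectability exactly, but it has no chain rule, and the converses in [5], [6] rely on detectors built for the channel at hand.

In this paper we treat arbitrary memoryless channels under total variation. The results are as follows.

- Theorems 1 and 2 give matching nonasymptotic single-letter bounds, with no assumption on the channels.
- Theorem 3 reduces the order of the throughput to a convex program, under a tail condition. This decides when the square-root law holds.
- Theorem 4 gives exact constants, at the scale $\sqrt n$ and at larger sublinear scales.

The examples show behavior that relative entropy cannot see. If the noise is a sum of $k$ independent, identically distributed (i.i.d.) uniform variables, the throughput has the following order.

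| $k$ | 1 | 2 | 3 | 4 | $\ge5$ |
|---|---|---|---|---|---|
| throughput | $O(1)$ | $\ln n$ | $n^{1/3}$ | $\sqrt{n/\ln n}$ | $\sqrt n$ |

The main tool is a stopping lemma. Any covert scheme can be switched off at a suitable time so that its average input distribution is, up to a constant, covert for i.i.d. signaling.

The closest antecedents are in statistics. Le Cam and Birgé reduced tests between convex hypotheses to one letter through the Hellinger distance [9], [10], and [11] treats error exponents against adaptive adversaries. The Hellinger distance, however, does not determine the total variation between product measures when the latter is small [12]. That distance was recently characterized up to constants in [13], and compared with its i.i.d. counterpart in [14]. Our lemma handles mixtures and adaptive inputs, as a coding converse must.

Section II sets up the problem. Sections III and IV prove the upper bound and its tightness, and Section V finds the scaling constant. Section VI gives examples, Section VII bounds the key length, and Section VIII concludes.

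## II. Problem Setup

All alphabets are standard Borel spaces, and information is measured in nats. We write $\mathbb V(P,Q)=\sup_E|P(E)-Q(E)|$, and $\Phi$ for the standard normal distribution function. For a signed measure $\tau$, $\|\tau\|_1$ is the total mass of $|\tau|$. The positive constants $C,c$ may change from line to line.

A memoryless channel maps an input $x\in\mathcal X$ to outputs $Y\sim W_x$ at the receiver and $Z\sim V_x$ at the eavesdropper. An input $0$ represents silence, and $Q_0=V_0$. We write $\mathbb E_0$ for expectation under $Q_0$ or $Q_0^n$, and $\|\cdot\|_2$ for the norm of $L^2(Q_0)$.

The message is uniform on $\mathcal M$. Encoder and decoder share a secret key, which until Section VII may be any random variable independent of the message. We require an average error probability of at most $\epsilon$, and
$$\mathbb V(P_{Z^n},Q_0^n)\le\delta. \tag{1}$$
Equivalently, the two error probabilities of every detector sum to at least $1-\delta$.

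Let $A_n(\delta,\epsilon)$ be the supremum of $\ln|\mathcal M|$ over such codes. Let $A_n^{\rm fb}(\delta,\epsilon)$ be the same supremum when $X_j$ may also depend on $(Y^{j-1},Z^{j-1})$. Throughout, $\delta,\epsilon>0$ and $\gamma=1-\delta-\epsilon>0$.

For an input distribution $P$, with output distributions $PW$ and $PV$, let
$$i_P(x,y)=\ln\frac{dW_x}{d(PW)}(y),\qquad I(P)=\mathbb E[i_P],\qquad J_s(P)=1-\mathbb E[e^{-s\,i_P}].$$
Here $i_P=+\infty$ is allowed, and the expectations are over $X\sim P$ and $Y\sim W_X$. The quantity $J_s$ is a variant of Gallager's function, and $J_s\le sI$.

On the eavesdropper's side, put $\sigma_\nu=\int(V_x-Q_0)\,d\nu(x)$ for a measure $\nu$ on $\mathcal X$. For real $n>0$, define the norm (a Peetre $K$-functional)
$$\|\sigma\|_n=\inf\{\sqrt n\,\|g\|_2+n\|\tau\|_1:\ \sigma=gQ_0+\tau\},\tag{2}$$
and let $\mathcal P_n(\theta)=\{P:\|\sigma_P\|_n\le\theta\}$. The two terms in (2) price many slight deviations and a few conspicuous ones, respectively.

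**Lemma 1.** *Let $\mathcal T_n=\{T:|T|\le n,\ \mathbb E_0T^2\le n\}$.*

1. *We have $\|\sigma\|_n=\max_{T\in\mathcal T_n}\int T\,d\sigma$, and (2) has a minimizer with $|g|\le\sqrt n\|g\|_2$.*
2. *For every distribution $Q$ and integer $n$, $\mathbb V(Q^n,Q_0^n)\le\|Q-Q_0\|_n$.*

*Proof.* By Cauchy–Schwarz, $\int T\,d\sigma\le\|\sigma\|_n$ for $T\in\mathcal T_n$. For equality, write $\sigma=\varphi Q_0+\sigma_s$ with $\sigma_s$ singular. On a $Q_0$-null set carrying $\sigma_s$, let $T=\pm n$ according to the sign of $\sigma_s$. Elsewhere, if $nQ_0(\varphi\ne0)\le1$, take $T=n\operatorname{sign}\varphi$ and $t=0$. Otherwise let $T$ be $\varphi/t$ clipped to $[-n,n]$, with $t>0$ chosen so that $\mathbb E_0T^2=n$. Put $g=tT$ and $\tau=\sigma-gQ_0$. Then $\int T\,d\tau=n\|\tau\|_1$ and $\mathbb E_0[Tg]=tn=\sqrt n\|g\|_2$, which proves 1).

For 2), we may assume $\|Q-Q_0\|_n<1$. Take the minimizer above. Since $|\mathbb E_0g|\le\|\tau\|_1$, the measure $Q_1=(1+g-\mathbb E_0g)Q_0$ is a distribution, and $\mathbb V(Q^n,Q_1^n)\le n\|\tau\|_1$. The $\chi^2$ bound gives
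$$\mathbb V(Q_1^n,Q_0^n)\le\tfrac12\big(e^{n\|g\|_2^2}-1\big)^{1/2}\le\sqrt n\|g\|_2.\qquad\blacksquare$$

## III. A General Upper Bound on $A_n$

The single-letter quantity that governs the problem is
$$\Psi_n(\delta,r)=\sup_{P\in\mathcal P_n(\delta)}nJ_{1/r}(P).$$

**Theorem 1.** *For every channel, every $n$, and every $r\ge2$,*
$$\Psi_n(\delta,r)\le10^{-4}\gamma^3\quad\Longrightarrow\quad A_n^{\rm fb}(\delta,\epsilon)\le r+\ln(4/\gamma).$$

The proof uses two lemmas. The first relies on Fan's minimax theorem [15] in the following form. Suppose a function on a product of two convex sets is affine in each argument, and is continuous in the first, which ranges over a compact set. Then $\min\sup=\sup\min$.

**Lemma 2 (Stopping lemma).** *Consider a code, possibly with feedback, that satisfies (1), and let $\eta\in(0,1)$. There are functions $1\ge w_1\ge\dots\ge w_n\ge0$, with $w_j$ depending only on $Z^{j-1}$ and $\mathbb E_0w_n\ge1-\eta$, such that*
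$$\nu(\cdot)=\frac1n\sum_{j=1}^n\mathbb E\big[w_j\mathbf 1\{X_j\in\cdot\}\big]\quad\text{satisfies}\quad\|\sigma_\nu\|_n\le(2\eta^{-1/2}+4)\,\delta.$$

*Proof.* Let $\mathcal W$ be the set of tuples $w$ with the stated monotonicity and measurability and with $\mathbb E_0w_n\ge1-\eta$. It is convex and weakly compact in $L^2(P_{Z^n}+Q_0^n)^n$. For $T\in\mathcal T_n$, put
$$S_k=\frac1n\sum_{j\le k}\big(T(Z_j)-\mathbb E_0T\big),\qquad \tilde S=\sum_{j=1}^nw_j(S_j-S_{j-1}).$$
Given the past and $X_j$, the law of $Z_j$ is $V_{X_j}$. Hence $\mathbb E\tilde S=\int T\,d\sigma_\nu$, while $\mathbb E_0\tilde S=0$.

Fix $T$, let $b=\eta^{-1/2}$, and choose $w_j=\mathbf 1\{\max_{k<j}|S_k|\le b\}$. Since $\mathbb E_0S_n^2\le1$, Kolmogorov's inequality gives $w\in\mathcal W$. The steps of $S$ have size at most $2$, so the stopped walk obeys $|\tilde S|\le b+2$. By (1), $\mathbb E\tilde S\le2(b+2)\delta$.

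The payoff $\mathbb E\tilde S$ is bilinear in $(w,T)$ and weakly continuous in $w$. By the minimax theorem, one $w\in\mathcal W$ satisfies this bound for all $T$ simultaneously. Now apply Lemma 1. $\blacksquare$

**Lemma 3.** *Consider a code with feedback and error probability at most $\epsilon$. Let $B_j\in\{0,1\}$ be determined by the message, the key, an independent random variable, and the outputs before time $j$. Suppose that, for some distribution $P$ and constant $C_1$,*
$$\Pr\{B_1=\dots=B_n=1\}\ge\epsilon+\frac\gamma2,\qquad\frac1n\sum_j\Pr\{X_j\in\cdot\,,B_j=1\}\le C_1P.$$
*If $0<s\le1/2$ and $q:=C_1nJ_s(P)\le\gamma^2/1000$, then $\ln|\mathcal M|\le1/s+\ln(4/\gamma)$.*

*Proof.* Let $\ell=e^{-i_P}$ and $\ell_j=\ell(X_j,Y_j)$. For every $x$ we have $\ell(x,\cdot)W_x\le PW$. Integrating out the outputs in reverse order and summing over the disjoint decoding regions gives
$$\mathbb E\Big[\mathbf 1\{\text{correct decoding}\}\prod_j\ell_j\Big]\le\frac1{|\mathcal M|}.\tag{3}$$

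Put $h(x)=1-\int\ell^s\,dW_x$. Then $h\ge0$ and $\int h\,dP=J_s(P)$. Since $\int\ell^{2s}dW_x\le1$, we also have $\int(1-\ell^s)^2dW_x\le2h(x)$.

Thus $\xi_j=B_j(1-\ell_j^s)$ has conditional mean $B_jh(X_j)$, and these nonnegative means have total expectation at most $q$. Splitting $\sum_j\xi_j$ into its compensator and a martingale, we get
$$\mathbb E\sum_j\xi_j^2\le2q,\qquad\mathbb E\Big|\sum_j\xi_j\Big|\le q+\sqrt{2q}.$$
By Markov's inequality, both sums are at most $1/4$ outside an event of probability $12q+4\sqrt{2q}\le\gamma/4$.

If both sums are at most $1/4$ and all $B_j=1$, then $\ln(1-\xi)\ge-\xi-\xi^2$, valid for $\xi\le1/2$, gives $\prod_j\ell_j\ge e^{-1/s}$. So with probability at least $\gamma/4$, this bound holds and decoding is correct. Insert this in (3). $\blacksquare$

*Proof of Theorem 1.* Apply Lemma 2 with $\eta=\gamma/4$, so that $\|\sigma_\nu\|_n\le C_1\delta$ with $C_1=8/\sqrt\gamma$. Let $P$ be $\nu/C_1$, completed to a distribution by adding mass at $0$. Then $P\in\mathcal P_n(\delta)$ and $\nu\le C_1P$.

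Take $U$ uniform on $[0,1]$ and $B_j=\mathbf 1\{U\le w_j\}$. By (1), all the $B_j$ equal $1$ with probability $\mathbb Ew_n\ge1-\eta-\delta\ge\epsilon+\gamma/2$. Lemma 3 with $s=1/r$ completes the proof. $\blacksquare$

## IV. Tightness of the Upper Bound

**Theorem 2.** *For every channel, every $n$, and every $r\ge2$,*
$$\Psi_n(\delta,r)>1+\ln(1/\epsilon)\quad\Longrightarrow\quad A_n(\delta,\epsilon)\ge r-\ln2.$$

*Proof.* Choose $P\in\mathcal P_n(\delta)$ with $nJ_{1/r}(P)\ge1+\ln(1/\epsilon)$. Draw the codebook i.i.d. from $P$ and use it as the key. Then $P_{Z^n}=(PV)^n$, and (1) holds by Lemma 1. By the dependence-testing bound [16], the error probability is at most
$$\mathbb E\min\Big\{1,\ |\mathcal M|\,e^{-\sum_ji_P(X_j,Y_j)}\Big\}.\tag{4}$$
Take $|\mathcal M|=\lfloor e^r\rfloor$. Since $\min\{1,t\}\le t^{1/r}$, (4) is at most $e\,(1-J_{1/r}(P))^n\le\epsilon$. $\blacksquare$

*Remark 1.* Since $\|\sigma\|_{kn}\le k\|\sigma\|_n$ for $k\ge1$, we have $\Psi_{kn}(k\delta,r)\ge k\Psi_n(\delta,r)$. Hence there is an integer $k$, depending only on $\gamma$ and $\epsilon$, such that for every channel, every $n$, and $k\delta<1-\epsilon$,
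$$A_n^{\rm fb}(\delta,\epsilon)\le A_{kn}(k\delta,\epsilon)+k.$$
The right-hand side can be restricted to i.i.d. codebooks. So neither feedback nor dependent inputs are worth more than a constant factor in $n$ and $\delta$.

On a channel of infinite capacity, a rare input of enormous information content can contribute order $\delta$ to $\Psi_n$. Theorem 1 is then informative only for small $\delta$. The following tail condition removes this restriction and lets us replace $J_s$ by mutual information.

**Assumption 1.** There are a constant $K$ and, for $n\ge2$, a set $\mathcal X_n\ni0$ of inputs and a set $\mathcal O_n$ of eavesdropper outputs such that

1. $nQ_0(\mathcal O_n)\to0$, and $V_x(\mathcal O_n)\to1$ uniformly over $x\notin\mathcal X_n$;
2. $\mathbb E[e^{i_P}]\le n^K$ for every $P$ on $\mathcal X_n$.

This holds with $\mathcal X_n=\mathcal X$ and $\mathcal O_n=\emptyset$ whenever $\mathcal X$ or the receiver's alphabet is finite. It also holds for additive channels $Y=X+N$, $Z=X+N'$ if, for some $\zeta>0$,
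$$p_N(t)\le C(1+|t|)^{-1-\zeta},\qquad\Pr\{|N'|>t\}\le Ct^{-\zeta}.$$
Indeed, take $\mathcal O_n=\{|z|>n^{2/\zeta}\}$ and $\mathcal X_n=[-2n^{2/\zeta},2n^{2/\zeta}]$, and use $\mathbb E[e^{i_P}]\le\int\sup_{x\in\mathcal X_n}p_N(y-x)\,dy$.

Define
$$F_n(\theta)=\sup\{nI(P):\ P\in\mathcal P_n(\theta),\ P(\mathcal X_n)=1\}.$$
This is a convex program, and $F_n$ is concave and nondecreasing.

**Theorem 3.** *Under Assumption 1, for all large $n$,*
$$F_n(\delta)-C\sqrt{F_n(\delta)\ln n}-C\le A_n(\delta,\epsilon)\le A_n^{\rm fb}(\delta,\epsilon)\le CF_n(\delta)+C,$$
*where $C$ depends only on $\gamma,\epsilon,K$. In particular, $A_n(\delta,\epsilon)=\Theta(\sqrt n)$ if and only if $F_n(1)=\Theta(\sqrt n)$.*

**Lemma 4.** *Under Assumption 1, for large $n$, every $P$ on $\mathcal X_n$ satisfies $n\,\mathbb E[i_P^2]\le CnI(P)\ln n+1$. If moreover $\mathbb V((PV)^n,Q_0^n)\le\delta$, then*
$$A_n(\delta,\epsilon)\ge nI(P)-C\sqrt{nI(P)\ln n}-C.$$
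*If $P$ is uniform on two points, the factors $\ln n$ can be omitted.*

*Proof.* Let $\phi(t)=t-1+e^{-t}\ge0$. Since $\mathbb Ee^{-i_P}\le1$, we have $\mathbb E\phi(i_P)\le I(P)$. For $b\ge0$ and $t\le b$, we have $t^2\le(2+b)\phi(t)$. With $b=(K+2)\ln n$,
$$\mathbb E[i_P^2]\le(2+b)I(P)+b^2e^{-b}\,\mathbb E[e^{i_P}]\le(2+b)I(P)+b^2/n^2.$$
If $P$ is uniform on two points, then $i_P\le\ln2$, so we may take $b=\ln2$ and drop the last term. The bound on $A_n$ follows from (4) and Chebyshev's inequality. $\blacksquare$

*Proof of Theorem 3.* The lower bound follows from Lemmas 1 and 4.

For the upper bound, take $w,\nu,U,C_1$ as in the proof of Theorem 1, and let $m=\nu(\mathcal X\setminus\mathcal X_n)$. For large $n$, the function $n\mathbf 1_{\mathcal O_n}$ lies in $\mathcal T_n$ and gives
$$nm/2\le C_1\delta+nQ_0(\mathcal O_n)\le(C_1+1)\delta.$$
Hence the restriction $\nu'$ of $\nu$ to $\mathcal X_n$ satisfies $\|\sigma_{\nu'}\|_n\le C_1\delta+2nm\le C_2\delta$, where $C_2=5C_1+4$. Complete $\nu'/C_2$ to a distribution $P$ by adding mass at $0$. Then $J_s(P)\le sF_n(\delta)/n$.

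Let $B_j=\mathbf 1\{U\le w_j,\ X_j\in\mathcal X_n\}$. By (1),
$$\mathbb E[w_n\mathbf 1\{\text{no }Z_j\in\mathcal O_n\}]\ge1-\eta-\delta-o(1).$$
The event that some input leaves $\mathcal X_n$ but no output enters $\mathcal O_n$ has probability $o(1)$, as one sees by conditioning on the first such input. So Lemma 3 applies with $C_2$ in place of $C_1$ and $1/s=2+1000C_2F_n(\delta)/\gamma^2$.

The last assertion follows because $\delta F_n(1)\le F_n(\delta)\le F_n(1)$. $\blacksquare$

## V. The Scaling Constant

Fix a positive sequence $r_n$ that is regularly varying with index $\beta\in[1/2,1)$, that is, $r_{\lfloor\lambda n\rfloor}/r_n\to\lambda^\beta$ for all $\lambda>0$. Put $\kappa=2-2\beta$. The square-root law corresponds to $r_n=\sqrt n$ and $\kappa=1$. Define
$$L(\delta)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}\frac{A_n(\delta,\epsilon)}{r_n},\qquad f(\theta)=\limsup_{n\to\infty}\frac{F_n(\theta)}{r_n},\qquad\theta_\delta=2\Phi^{-1}\Big(\frac{1+\delta}2\Big).$$

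**Theorem 4.** *Under Assumption 1, the limit $\Lambda=\lim_{\theta\downarrow0}f(\theta)/\theta^\kappa$ exists in $[0,\infty]$, and the following hold.*

1. *$L(\delta)\le\Lambda\theta_\delta^\kappa$ for all $\delta\in(0,1)$.*
2. *$L(\delta)/\theta_\delta^\kappa\to\Lambda$ as $\delta\downarrow0$.*
3. *If $f(\theta)=\Lambda\theta^\kappa$ for all $\theta$, then $L(\delta)=\Lambda\theta_\delta^\kappa$ for all $\delta\in(0,1)$.*

*If $F_n(\theta)/r_n$ converges for every $\theta$, the same holds with $\liminf$ in the definition of $L$.*

For now, define $\Lambda$ as the limit inferior. The next lemma shows that, at these scales, a bounded amount of conspicuous deviation cannot improve on $\Lambda$.

**Lemma 5.** *Let $\Lambda<\infty$. Along a sequence of $n\to\infty$, let $P_n$ be distributions on $\mathcal X_n$ with $\sigma_{P_n}=g_nQ_0+\tau_n$, where $\limsup\sqrt n\|g_n\|_2\le\theta$ and $n\|\tau_n\|_1\le b$ for some constant $b>0$. Then $\limsup nI(P_n)/r_n\le\Lambda\theta^\kappa$.*

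*Proof.* We use $P_n$ at the shorter blocklength $k=\lfloor\eta^2n\rfloor$, where $\eta\in(0,1)$ is fixed. Let $m=P_n(\mathcal X\setminus\mathcal X_k)$. For large $n$,
$$m/2\le P_nV(\mathcal O_k)\le Q_0(\mathcal O_k)+\|g_n\|_2\,Q_0(\mathcal O_k)^{1/2}+\|\tau_n\|_1,$$
so $nm\le2b+o(1)$. Move this mass to $0$ to obtain $P_n'$. Condition on whether the input is moved, and use $I\le K\ln n$ on $\mathcal X_n$ and the concavity of $I$. This gives
$$I(P_n)\le I(P_n')+H_{\rm b}(m)+mK\ln n,\tag{5}$$
where $H_{\rm b}$ is the binary entropy. The loss in $nI$ is $O(\ln n)=o(r_n)$.

For large $n$, $\|\sigma_{P_n'}\|_k\le\theta':=\eta\theta+6b\eta^2$. Therefore
$$\limsup\frac{nI(P_n)}{r_n}\le\limsup\frac nk\,\frac{r_k}{r_n}\,\frac{F_k(\theta')}{r_k}\le\eta^{-\kappa}f(\theta').$$
Let $\eta\downarrow0$ along values for which $f(\theta')/\theta'^\kappa\to\Lambda$. $\blacksquare$

*Proof of Theorem 4.* If $\Lambda=\infty$, all claims follow from the bound $L(\delta)\ge f(\delta)$ of Theorem 3. Assume $\Lambda<\infty$. Lemma 5, applied to near-maximizers of $F_n(\theta)$, gives $f(\theta)\le\Lambda\theta^\kappa$ for all $\theta$. Hence the limit exists.

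*Converse.* We extend the low-weight subcode argument of [5], [6] to all linear detectors at once. Fix $\theta>\theta_\delta$, and choose $\omega,p_0>0$ with
$$\Phi\Big(\frac\theta{2\sqrt{1+2\omega}}\Big)+\Phi\Big(\frac\theta2\Big)-1\ge\delta+2p_0.$$
Let $T$ satisfy $|T|\le\eta$ and $n\mathbb E_0T^2\le1$. Put $\bar T=T-\mathbb E_0T$ and $a(x)=\int\bar T\,dV_x$. Call $x^n$ *light* if $x^n\in\mathcal X_n^n$ and $\sum_ja(x_j)\le\theta$. Consider the detector that raises an alarm if
$$S=\sum_j\bar T(Z_j)>\frac\theta2,\quad\text{or}\quad S'=\sum_j\bar T(Z_j)^2>1+\omega,\quad\text{or some }Z_j\in\mathcal O_n.$$

We need one tail bound. A sum of independent centered variables, each bounded by $4\eta$, with total variance at most $v$, is at least $t>0$ with probability at most $1-\Phi(t/\sqrt v)+o_\eta(1)$. Here $o_\eta(1)\to0$ as $\eta\downarrow0$, uniformly in $n$. This follows from the Berry–Esseen theorem if the variance exceeds $\eta$, and from Chebyshev's inequality otherwise. Note also that $\operatorname{Var}S'\le4\eta^2\,\mathbb ES'$ under any product law.

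The false-alarm probability is therefore at most $1-\Phi(\theta/2)+o_\eta(1)+o(1)$. For a codeword that is not light, there are three cases.

- If it leaves $\mathcal X_n^n$, the third test fires with probability $1-o(1)$.
- If $\mathbb ES'\ge1+2\omega$, the second test fires with probability $1-o_\eta(1)$.
- Otherwise $\mathbb ES>\theta$ and $\operatorname{Var}S\le1+2\omega$. The first test then fires with probability at least $\Phi(\theta/(2\sqrt{1+2\omega}))-o_\eta(1)$.

Fix $\eta$ small enough. For large $n$, (1) now forces $X^n$ to be light with probability at least $p_0$, for each $T$.

Apply the minimax theorem to the payoff $\mathbb E[w(X^n)(\sum_ja(X_j)-\theta)]$. Here $w$ ranges over the weakly compact set of functions with $0\le w\le\mathbf 1_{\mathcal X_n^n}$ and $\mathbb Ew\ge p_0$. We obtain one $w$ that makes the payoff nonpositive for all $T$.

Accept the codeword with probability $w(X^n)$, and let $P_n$ be the average input distribution given acceptance. Then $n\int T\,d\sigma_{P_n}\le\theta$ for all our $T$. These functions form the set $\mathcal T_{\eta^2n}/(\eta n)$. By Lemma 1, $\sigma_{P_n}=g_nQ_0+\tau_n$ with
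$$\sqrt n\|g_n\|_2+\eta n\|\tau_n\|_1\le\theta.$$

Given acceptance, the channel is still memoryless and the error probability is at most $\epsilon/p_0$. The entropy of the message given the key is at least $\ln|\mathcal M|-\ln(1/p_0)$. Fano's inequality yields
$$(1-\epsilon/p_0)\ln|\mathcal M|\le nI(P_n)+\ln(2/p_0).$$
Apply Lemma 5, let $\epsilon\downarrow0$, and then let $\theta\downarrow\theta_\delta$. This proves 1).

*Achievability.* We may assume $\Lambda>0$. Fix $\theta$, and define $\rho=\rho(\theta)\in[0,1]$ by $f(\theta)=\Lambda((1-\rho)\theta)^\kappa$. Take a sequence of blocklengths and distributions $P_n\in\mathcal P_n(\theta)$ on $\mathcal X_n$ with $nI(P_n)/r_n\to f(\theta)$. Write $\sigma_{P_n}=gQ_0+\tau$ with $\sqrt n\|g\|_2+n\|\tau\|_1\le\theta$.

For $t>0$, let $g'=g\mathbf 1\{|g|\le t\}$ and $g''=g-g'$. Then $n\mathbb E_0|g''|\le\theta^2/t$. So Lemma 5 applies along every subsequence with $g'$ in place of $g_n$, and it gives
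$$\liminf\sqrt n\|g'\|_2\ge(1-\rho)\theta.$$
By a diagonal argument, this persists for some $t=t_n\to0$ with $t_n\ge n^{-1/4}$. Consequently,
$$n\|\tau\|_1\le\rho\theta+o(1),\qquad\sqrt n\|g''\|_2\le\sqrt{2\rho}\,\theta+o(1),\qquad\mathbb E_0g'=O(n^{-3/4}).$$

Let $Q_1=(1+g'-\mathbb E_0g')Q_0$. Its density with respect to $Q_0$ tends to $1$ uniformly. Lemma 1, with $Q_1$ in place of $Q_0$, gives
$$\mathbb V((P_nV)^n,Q_1^n)\le3\theta\sqrt\rho+o(1).$$
Along any subsequence on which $\sqrt n\|g'\|_2\to\theta_1\le\theta$, Lindeberg's theorem shows that $\ln(dQ_1^n/dQ_0^n)$ converges in law under $Q_0^n$ to $\mathcal N(-\theta_1^2/2,\theta_1^2)$. Hence $\mathbb V(Q_1^n,Q_0^n)\to2\Phi(\theta_1/2)-1$. By Lemma 4,
$$L(\delta)\ge f(\theta)\quad\text{whenever}\quad2\Phi(\theta/2)-1+3\theta\sqrt{\rho(\theta)}<\delta.\tag{6}$$

For 3), we have $\rho=0$, and we let $\theta\uparrow\theta_\delta$. For 2), take $\theta=\lambda\theta_\delta$ with $\lambda<1$ fixed. As $\delta\downarrow0$, we have $\theta_\delta\sim\sqrt{2\pi}\,\delta$ and $\rho\to0$, so (6) applies for small $\delta$. Then let $\lambda\uparrow1$.

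If $F_n(\theta)/r_n$ converges, the argument works along all blocklengths, which proves the last assertion. $\blacksquare$

*Remark 2.* For a binary-input DMC with $W_1\ll W_0$ and $Q_0\ne V_1\ll Q_0$, we have $F_n(\theta)/\sqrt n\to\theta D(W_1\|W_0)/\sqrt{\chi^2(V_1\|Q_0)}$. Part 3) then recovers the constant of [5].

## VI. Examples

All channels in this section are additive, and $\delta,\epsilon$ are fixed.

### A. Different noises

**Proposition 1.** *Let the eavesdropper's noise be standard Gaussian, and let the receiver's noise be uniform on an interval of length $d$. With $r_n=n^{3/4}$,*
$$L(\delta)=\frac{2^{1/4}\pi}{\sqrt3\,d}\sqrt{\theta_\delta}.$$

*Proof.* Suppose $|X|\le d/2$, and let $G$ be the distribution function of $X$. Computing the output entropy, integrating by parts, and applying Cauchy–Schwarz gives
$$I(P)=\frac1d\int H_{\rm b}(G(x))\,dx=\frac1d\int_0^1G^{-1}(v)\ln\frac v{1-v}\,dv\le\frac{\pi\sqrt{\mathbb EX^2}}{\sqrt3\,d}.\tag{7}$$

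Let $T$ be $\min\{z^2,b\}$ minus its $Q_0$-mean. Then $\sqrt{n/2}\,T\in\mathcal T_n$ for large $n$. The function $\int T\,dV_x$ is nondecreasing in $|x|$, and its ratio to $x^2$ tends to $1$ uniformly on $0<|x|\le d/2$ as $b\to\infty$. So every $P\in\mathcal P_n(\theta)$ satisfies
$$\mathbb E\min\{X^2,d^2/4\}\le(1+o(1))\,\theta\sqrt{2/n}.$$
In particular, $\Pr\{|X|>d/2\}=O(n^{-1/2})$. By (5), moving this mass to $0$ costs $O(\sqrt n\ln n)$ in $nI(P)$. Now (7) gives $f(\theta)\le2^{1/4}\pi\sqrt\theta/(\sqrt3\,d)$.

Conversely, let $X=tX_0$, where $X_0$ is bounded and symmetric with unit variance. With $X'$ an independent copy of $X$,
$$\|\sigma_P\|_n^2\le n\big(\mathbb Ee^{XX'}-1\big)\sim nt^4/2\quad\text{as }t\to0.$$
Truncated logistic laws for $X_0$ approach equality in (7). So the bound on $f$ is tight, and Theorem 4 applies with $\kappa=1/2$. $\blacksquare$

### B. Heavy-tailed noise

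For the rest of this section we use the model of [8]: $Y=Z=X+N$, where $N$ has density $p$. Let $\mathsf H(y^n)=-\sum_j\ln p(y_j)$.

Inequality (3) holds with $\ell_j=p(Y_j)/p(N_j)$. So $\mathsf H(Y^n)>\mathsf H(N^n)+\ln|\mathcal M|-t$ with probability at least $1-\epsilon-e^{-t}$. Applying (1) to the event $\{\mathsf H\le v\}$ gives, for all $v$ and $t$,
$$\Pr\{v-\ln|\mathcal M|+t\le\mathsf H(N^n)\le v\}\le\delta+\epsilon+e^{-t}.\tag{8}$$
For uniform noise, (8) gives $A_n\le\ln(1/\gamma)$. By the central limit theorem, it also gives $L(\delta)\le\theta_\delta\sqrt{\operatorname{Var}[\ln p(N)]}$ at the scale $\sqrt n$. This is the total-variation counterpart of [8, Theorem 1]. The next example has infinite $\operatorname{Var}[\ln p(N)]$ and uses Theorem 2 directly.

**Proposition 2.** *If $p(z)=\alpha z^{-1}(\ln z)^{-1-\alpha}$ for $z\ge e$, with $0<\alpha<2$, then $A_n=\Theta(n^{1/\alpha})$.*

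*Proof.* The variable $-\ln p(N)$ is bounded below and has a tail asymptotic to $t^{-\alpha}$. By the stable limit theorem, $\mathsf H(N^n)/n^{1/\alpha}$ is tight after centering. So (8) gives the upper bound.

For the lower bound, fix $k>2+2\ln(1/\epsilon)$ and let $r=cn^{1/\alpha}$. With probability $k/n$, send a pulse $X$ with $\ln X$ uniform on $[r,2r]$. Otherwise send $0$.

Let $E=\{N\le e^{r/2}\}$, whose complement has probability $(2/r)^\alpha$. On $E$, the output of a pulse lies in $[e^r,2e^{2r}]$ and has density at most $2/(ry)\le Cr^\alpha p(y)$. Placing the contribution of $E^c$ in $\tau$, we obtain
$$\|\sigma_P\|_n\le Ck\sqrt{r^\alpha/n}+k(2/r)^\alpha\le\delta$$
for small $c$ and large $n$.

For a pulse, on $E$, the density of $PW$ at $Y$ is at most $e^{-r}$, while $p(N)\ge\alpha e^{-r/2}(r/2)^{-1-\alpha}$. So $e^{-i_P}\le e^{-r/3}$ for large $n$. With $s=3/r$, Hölder's inequality gives
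$$\mathbb E[e^{-si_P}\mid\text{pulse}]\le e^{-1}+\Pr\{E^c\}^{1-s}\le1/2.$$
Thus $nJ_s(P)\ge k/2$, and Theorem 2 gives $A_n\ge r/3-\ln2$. $\blacksquare$

### C. Noise of bounded support

Let $p$ be even and supported on $[-1,1]$, and write $u=1-|z|$. We assume either that $p=u$, in which case we set $a=1$, or that $p'$ is locally absolutely continuous and, for some $a>1$,
$$cu^a\le p\le Cu^a,\qquad|p'|\le Cu^{a-1},\qquad|p''|\le Cu^{a-2}.$$
This includes densities proportional to $(1-z^2)^a$ with $a>1$, and rescaled sums of $a+1$ i.i.d. uniform variables. A relative-entropy constraint allows only the all-zero codeword on these channels.

**Proposition 3.** *For such noise,*
$$A_n=\begin{cases}\Theta(\ln n),&a=1,\\ \Theta\big(n^{(a-1)/(a+1)}\big),&1<a<3,\\ \Theta\big(\sqrt{n/\ln n}\big),&a=3,\\ \Theta(\sqrt n),&a>3.\end{cases}$$
*For $a>3$ and $r_n=\sqrt n$, we have $L(\delta)=\theta_\delta\,\mathcal I_1/\sqrt{\mathcal I_2}$, where $\mathcal I_k=\int(p^{(k)})^2/p$.*

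The proof is in the Appendix. Propositions 2 and 3 show that every exponent in $(0,\infty)$ occurs in the model of [8].

## VII. Bounds on the Key Length

When both observers have the same channel, the key can be much shorter than the message.

**Proposition 4.** *Let $V=W$, let Assumption 1 hold, and fix $\omega>0$. The lower bound of Theorem 3 is achieved at covertness level $\delta+\omega$ with a uniform key of $O(\sqrt{F_n(\delta)\ln n}+1)$ nats. When $\Lambda<\infty$, the lower bound (6) is achieved with a key of $o(r_n)$ nats.*

*Proof.* Draw $|\mathcal M||\mathcal K|$ codewords i.i.d. from the distribution $P$ used in those bounds, where $\mathcal K$ is the key set. By the soft-covering bound [17, Section VII], for every $t$ the expected distance between the output law and $(PV)^n$ is at most
$$\Pr\Big\{\sum_ji_P(X_j,Y_j)>\ln(|\mathcal M||\mathcal K|)-t\Big\}+\tfrac12e^{-t/2}.$$
Let $\Delta=C(\sqrt{nI(P)\ln n}+1)$. Up to rounding, take $\ln|\mathcal M|=\max\{nI(P)-\Delta,0\}$ and $\ln|\mathcal K|=2\Delta$. By Lemma 4 and Chebyshev's inequality, for large $C$ this distance is at most $\omega/3$ and the expected error probability is at most $\epsilon/3$. By Markov's inequality, some codebook meets both requirements. The strict inequality in (6) leaves room for $\omega$. $\blacksquare$

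Under the square-root law, the key length is thus $O(n^{1/4}\sqrt{\ln n})$. For relative entropy, [8] obtained $O(n)$ in general, and $o(\sqrt n)$ for Gaussian and exponential noise.

## VIII. Concluding Remarks

It was observed in [8] that a relative-entropy constraint acts as a cost constraint matched to the noise. Lemma 2 shows that total variation does the same on every memoryless channel, once the transmission is suitably stopped. The costs are the functions $x\mapsto\int T\,d(V_x-Q_0)$ with $T\in\mathcal T_n$. The lemma does not involve the receiver, so it may also be useful for other covert tasks.

Two questions remain open. First, we have not found the exact constant at fixed $\delta$ outside the homogeneous case of Theorem 4. This includes bounded noise with $1<a<3$, where finitely many outputs near the edges of the support carry the evidence. Second, we have not determined the shortest key when the two observers have different channels.

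## Appendix: Proof of Proposition 3

Assumption 1 holds with $\mathcal X_n=[-2,2]$ and $\mathcal O_n=\{|z|>1\}$. Only outputs in $[-3,3]$ then matter. Write $p_x=p(\cdot-x)$, fix $\theta$, and let $P\in\mathcal P_n(\theta)$ be supported on $[-2,2]$.

*Bounding the power.* The test $n\mathbf 1_{\mathcal O_n}$ gives
$$n\,\mathbb E|X|^{a+1}\le C.\tag{9}$$
For $1\le a<3$, Jensen's inequality then yields $n\mathbb EX^2\le Cn^{(a-1)/(a+1)}$.

For $a=3$, let $T$ be the even convex function with $T(0)=0$ and $T''=u^{-4}\mathbf 1\{n^{-1/8}\le u\le1\}$. Then $T\le n^{3/8}$ on $[-3,3]$, and $T\le C\min\{u^{-2},n^{1/4}\}$ on $[-1,1]$. Hence $\mathbb E_0T^2\le C\ln n$, and $c\sqrt{n/\ln n}\,T\in\mathcal T_n$. The function $\psi(x)=\int Tp_x$ is even and convex. For $|x|\le1/2$,
$$\psi''(x)\ge c\int_{n^{-1/8}}^{1/2}\frac{du}u\ge c\ln n.$$
So $\psi(x)-\psi(0)\ge cx^2\ln n$ on $[-2,2]$, and $n\mathbb EX^2\le C\sqrt{n/\ln n}$.

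For $a>3$, take any smooth even $T$ with $\mathbb E_0T^2\le1$, so that $\sqrt nT\in\mathcal T_n$ for large $n$. Then
$$\psi(x)-\psi(0)=\tfrac12x^2\int Tp''+O(x^4).$$
By (9), $\mathbb EX^4\le t^2\,\mathbb EX^2+C_t/n$ for every $t>0$. Let $n\to\infty$, then $t\downarrow0$, and then optimize over $T$. This gives
$$\limsup\sqrt n\,\mathbb EX^2\le2\theta/\sqrt{\mathcal I_2}.$$

*Bounding the information.* We use $I(P)\le\int D(p_x\|R)\,dP$ with
$$R=(1-1/n)\,p+\frac1{6n}\mathbf 1_{[-3,3]}.$$
Fix $b\ge2$, and let $\mathcal S=\{u\ge b|x|\}$. Off $\mathcal S$, both $p$ and $p_x$ have mass at most $C_b|x|^{a+1}$, and $p_x/R\le Cn$. On $\mathcal S$, we have $|\ln(p_x/p)|\le C/b$, so
$$p_x\ln(p_x/p)-p_x+p\le2(1+C/b)\big(\sqrt{p_x}-\sqrt p\big)^2.$$
For $a>1$, we have $\int(\sqrt{p_x}-\sqrt p)^2\le\mathcal I_1x^2/4$. Hence
$$D(p_x\|R)\le(1+C/b)\,\mathcal I_1x^2/2+C_b|x|^{a+1}\ln n+2/n.$$
By (9),
$$nI(P)\le(1+C/b)\,\tfrac12\mathcal I_1\,n\mathbb EX^2+C_b\ln n.$$
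For $a=1$, the integral of $(\sqrt{p_x}-\sqrt p)^2$ over $\mathcal S$ is at most $Cx^2\ln(e/|x|)\le C(x^2\ln n+1/n)$. So $nI(P)\le C\ln n$. Theorem 3 now gives all the upper bounds.

*Achievability.* Let $X=\pm t$ with equal probabilities, and put $\bar p=(p_t+p_{-t})/2$. Pinsker's inequality, applied to the posterior of $X$, gives
$$I(P)\ge\frac18\int\frac{(p_t-p_{-t})^2}{\bar p}.$$
For $a>1$, Fatou's lemma yields $I(P)\ge(\mathcal I_1/2-o(1))\,t^2$ as $t\to0$. For $a=1$, integrating over $2t\le u\le1-t$ yields $I(P)\ge ct^2\ln(1/t)$.

For $a=1$, we have $\|\bar p-p\|_1\le Ct^2$, so $t^2=c/n$ is admissible. For $a>1$, we have $|\bar p-p|\le Ct^2u^{a-2}$ on $\{u\ge2t\}$, and the rest of $\bar p-p$ has total variation norm at most $Ct^{a+1}$. Therefore
$$\|\sigma_P\|_n\le C\sqrt n\,t^2\Big(\int_{2t}^1u^{a-4}du\Big)^{1/2}+Cnt^{a+1}.$$
This allows $t=cn^{-1/(a+1)}$ for $a<3$, and $t^2=c/\sqrt{n\ln n}$ for $a=3$.

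For $a>3$ and $t=\Theta(n^{-1/4})$, dominated convergence sharpens the estimate to
$$\|\sigma_P\|_n\le\tfrac12t^2\sqrt{n\mathcal I_2}+o(1).$$
Lemmas 1 and 4 now give all the lower bounds. For $a>3$, the two sides combine to $F_n(\theta)/\sqrt n\to\theta\,\mathcal I_1/\sqrt{\mathcal I_2}$, and Theorem 4 gives the constant. $\blacksquare$
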